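# A short proof of the Allcock–Basak bimonster theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allcock and Basak proved that a certain 13-dimensional complex hyperbolic braid group, modulo the squares of its meridians, is the bimonster or $\mathbb Z/2$. We give a much shorter proof from the same four earlier results. The key relation comes from a regular hexagon near a cusp whose interior meets no mirror. The argument needs neither the Deligne–Mostow uniformization nor the Orlik–Solomon theorem, and all its calculations are done by hand.

## 1. Introduction

### The theorem

Put $\omega=e^{2\pi i/3}$, $\theta=\omega-\bar\omega$ and $\mathcal E=\mathbb Z[\omega]$. The 13 points and 13 lines of the projective plane over $\mathbb F_3$ are the *nodes* of its incidence graph $\mathcal D$. Let $V=\mathbb C^{14}$ have a basis consisting of $e_0$ and one vector $e_p$ for each point $p$, with hermitian form
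$$\langle x,y\rangle=-x_0\bar y_0+\sum_p x_p\bar y_p .$$
The *norm* of $x$ is $\langle x,x\rangle$. Let $L$ be the $\mathcal E$-span of the 26 vectors
$$s_p=\theta e_p,\qquad s_l=e_0+\sum_{p\in l}e_p .$$
They have norm 3. Distinct ones are orthogonal, except that $\langle s_p,s_l\rangle=\theta$ when $p\in l$.

Let $\Gamma=\operatorname{Aut}L$, and let $\mathbb B$ be the ball of negative lines in $V$. We use the same letter for a negative vector and its image in $\mathbb B$. A *root* is a vector $r\in L$ of norm 3, and its *mirror* is the hyperplane $r^\perp$ in $\mathbb B$. The mirrors are locally finite. Let $X$ be the complement of their union.

The group $G=\pi_1^{\rm orb}(X/P\Gamma)$ is based at $\tau=(4+\sqrt3)e_0+\sum_p e_p$. It consists of pairs $(\gamma,g)$, where $g\in P\Gamma$ and $\gamma$ is a homotopy class of paths in $X$ from $\tau$ to $g\tau$. The product is
$$(\gamma,g)(\gamma',g')=(\gamma\text{ followed by }g\gamma',\ gg').$$
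A *meridian* is an element freely homotopic to a small positive loop around the image of a mirror in $\mathbb B/P\Gamma$. Let $S$ be the normal subgroup generated by the squares of the meridians, and let $M$ be the monster.

**Theorem** (Allcock–Basak [AB25]). *The group $G/S$ is isomorphic to the bimonster $(M\times M)\rtimes\mathbb Z/2$ or to $\mathbb Z/2$.*

### The earlier results used

Write $\omega^u=e^{2\pi iu/3}$. For a node $j$, let $R_j^u$ multiply $s_j$ by $\omega^u$ and fix $s_j^\perp$. Then $R_j=R_j^1$ lies in $\Gamma$. Let $\tau_j$ be the projection of $\tau$ to $s_j^\perp$.

The meridian $g_j\in G$ is $R_j$ paired with the following path. Go along the geodesic from $\tau$ towards $\tau_j$, stopping at some $x$ close to $\tau_j$. Follow the arc $R_j^ux$, $0\le u\le1$. Then follow the geodesic to $R_j\tau$.

We use four results. All predate [AB25], and all are used there too.

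* **(F1)** [B16] The $g_j$ satisfy the Artin relations of $\mathcal D$: two of them braid if their nodes are adjacent, and commute otherwise.
* **(F2)** [AB18, Theorem 1.2] The $g_j$ generate $G$.
* **(F3)** [CS], building on Ivanov and Norton. Each induced 12-cycle in $\mathcal D$ generates a subgroup $\mathbb Z^{11}\rtimes\mathfrak S_{12}$ of the Coxeter group of $\mathcal D$. Killing all these subgroups $\mathbb Z^{11}$ ("deflation") gives the bimonster.
* **(F4)** [A00, Theorem 7.1] There is a holomorphic function $f$ on the cone of negative vectors, homogeneous of degree $-4$, with $f^3$ invariant under $\Gamma$. It has simple zeros along the mirrors and no other zeros.

The published proofs of (F1) and (F2) use computers. Given (F1)–(F4), the difficulty is to prove the deflation relations in $G/S$.

### Previous proofs, and what is new

Allcock and Basak work in a neighborhood of a 9-ball in $\mathbb B$. They identify a quotient of this 9-ball with the moduli space of 12 points on $\mathbb CP^1$, refining the theorem of Deligne and Mostow.

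The shortest previous proof I know is Heckman's argument [H], as repaired in [AB25, Remark 7.3]. It still needs the Deligne–Mostow theorem and the Orlik–Solomon theorem on the braid group of the reflection group $G_{32}$. It also needs a change of basepoint, justified by a computer check of more than 700,000 mirrors [AB25, §4]. The 2026 account [B26] still describes the moduli interpretation as the key ingredient. It also records that excluding $\mathbb Z/2$, which is Allcock's conjecture [A09], is open. We do not address that conjecture.

Our contribution is a direct, elementary proof of the following relation.

**Proposition.** *Let $y_0,\dots,y_{11}$ be an induced 12-cycle in $\mathcal D$, labelled so that the odd nodes are points. Abbreviate $g_{y_k}$ to $g_k$, and put*
$$\Delta_1=(g_1g_3g_5\,g_2g_4)^3,\qquad \Delta_2=(g_7g_9g_{11}\,g_8g_{10})^3 .$$
*Then $\Delta_2^{-1}\Delta_1$ conjugates $g_6$ to $g_0$ in $G$.*

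Modulo squares, this is exactly deflation. The relation also follows from [AB25, Theorem 7.2(2)], so it is the proof that is new. We show that $\Delta_1$ and $\Delta_2$ are represented by the *same straight segment* near a cusp. Their ratio is therefore represented by a constant path, and it turns out to be a symmetry of $\mathcal D$. No result of [AB25] is assumed.

Several ideas are borrowed. The real polytope with 26 walls and its cusps of type $3A_5$ appear in [H, HR]. Sorting mirrors by their distance from $e_0$ comes from [AB18]. Relations equating a ratio of Garside elements with a diagram symmetry occur in other settings, for example in [LM]. The nontriviality argument at the end is a rewording of [AB25, Lemma 7.4].

## 2. A convex set of basepoints

A *quadrangle* $Q$ is a set of four points, no three collinear. Its six *sides* form three opposite pairs, and each pair meets in a *diagonal point*. Each side has one more point, its *fourth point*, which lies on no other side. Since $4+3+6=13$, the sides cover the plane. The vector
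$$v_Q=e_0+\tfrac12\sum_{q\in Q}e_q$$
has norm 0.

Call a root $r$ *near* if $|r_0|\le1$. Otherwise $|r_0|^2\ge3$, and we call $r$ *far*. Put $\|x\|^2=\sum_p|x_p|^2/|x_0|^2$.

**Lemma 1.**

(a) *Up to a unit, a near root is either some $s_p$, or $e_0+\sum_{p\in l}\eta_pe_p$ for a line $l$ and cube roots of unity $\eta_p$.*

(b) *If $r$ is far and $x\in V$ has $x_0>0$ and $\|x\|^2<\frac12$, then $\operatorname{Re}\langle x,r/r_0\rangle<0$.*

(c) *If $r$ is far and $Q$ is a quadrangle, then $\operatorname{Re}\langle v_Q,r/r_0\rangle\le0$.*

*Proof.* A root $r$ has coordinates in $\mathcal E$, and $\sum_p|r_p|^2=|r_0|^2+3$. Since $\langle r,s_l\rangle\in\theta\mathcal E$,
$$\sum_{p\in l}r_p\equiv r_0\pmod\theta\quad\text{for every line }l.\tag{1}$$
Let $Z=\{p:r_p\not\equiv0 \bmod\theta\}$. If $r_0\not\equiv0$, then $Z$ meets every line.

If $r_0\equiv0$, then $Z$ is empty or $|Z|\ge6$. Indeed, each of the four lines through a point of $Z$ contains another point of $Z$, so a nonempty $Z$ has at least five points. If it had exactly five, no three would be collinear. That is impossible, because the sides of a quadrangle cover the plane.

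(a) If $r_0=0$, then $|Z|\le3$. So $Z$ is empty and $r$ is a unit times some $s_p$.

Otherwise scale $r$ so that $r_0=1$. Then $|Z|\le4$ and $Z$ meets every line. Let $l$ join two points of $Z$. If some point of $l$ were outside $Z$, the other three lines through it would supply three more points of $Z$. Hence $Z=l$, and $r_p$ is a unit on $l$ and zero elsewhere. Applying (1) to the other lines gives $r_p\equiv1$ on $l$, so these units are cube roots of unity.

(b) Scale $x$ so that $x_0=1$. By Cauchy–Schwarz,
$$|1+\langle x,r/r_0\rangle|^2\le\|x\|^2\,(1+3/|r_0|^2)<1 .$$

(c) Put $N(r)=\sum_{q\in Q}|r_q-r_0/2|^2$. Expanding gives
$$2|r_0|^2\operatorname{Re}\langle v_Q,r/r_0\rangle=3-N(r)-\sum_{p\notin Q}|r_p|^2.\tag{2}$$
If $N(r)=0$, then $r\perp v_Q$ and we are done. So assume $N(r)\ne0$.

Every nonzero value $N(a)$, for $a\in\mathcal E^{14}$, is at least 1. It is an integer if $a_0\in2\mathcal E$, and otherwise each of its four terms is at least $\frac14$. If $Z$ is empty, this applies to $a=r/\theta$, so $N(r)\ge3$ and we are done.

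If $Z$ is nonempty, it now suffices by (2) to find two points of $Z$ outside $Q$. When $r_0\equiv0$, they exist because $|Z|\ge6$. When $r_0\not\equiv0$, note that $Q$ meets $16-6=10$ lines and misses three. These three are not concurrent, since otherwise $Q$ would lie on the fourth line through their common point. As $Z$ meets all three, it has two points outside $Q$. ∎

Let $K$ be the convex cone of *real* vectors $x$ of negative norm, with $x_0>0$, that satisfy
$$x_p\ge0\ \text{ for all points }p,\qquad \sum_{p\in l}x_p\le x_0\ \text{ for all lines }l,\tag{3}$$
and also $\operatorname{Re}\langle x,r/r_0\rangle<0$ for all far roots $r$. Parts (b) and (c) of Lemma 1 give the following.

$$\text{If } x_0>0,\ \|x\|^2<\tfrac12 \text{ and (3) holds, then } x+\lambda v_Q\in K\text{ for all }\lambda\ge0.\tag{4}$$

For $x\in K$, let $I(x)$ be the set of nodes whose inequality in (3) is an equality. Call $x$ *simple* if no two nodes of $I(x)$ are adjacent.

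The only mirrors through a simple $x$ are the $s_j^\perp$ with $j\in I(x)$. Far roots are excluded by the definition of $K$, and $s_p\perp x$ means $p\in I(x)$. For the remaining roots in Lemma 1(a), suppose $\sum_{p\in l}\bar\eta_px_p=x_0$. Then (3) forces $l\in I(x)$, and $\eta_p=1$ whenever $x_p>0$. Since $x$ is simple, $x_p>0$ for all $p\in l$, so the root is $s_l$.

In particular, the convex set $K^\circ=\{x\in K:I(x)=\emptyset\}$ misses all mirrors. It contains $\tau$, since $\|\tau\|^2=13/(4+\sqrt3)^2<\frac12$. So any path in $X$ from $K^\circ$ to $gK^\circ$, paired with $g$, determines an element of $G$. From now on we move the basepoint freely within $K^\circ$.

**Lemma 2.** *Let $z\in K$ be simple, and let $x\in K^\circ$ be close enough to $z$. Then $\prod_{j\in I(z)}g_j$ is represented by the arc $\bigl(\prod_{j\in I(z)}R_j^u\bigr)x$, $0\le u\le1$.*

*Proof.* We first check that $\tau_j\in K$ and $I(\tau_j)=\{j\}$. For a point $p$ this is clear, since $\tau_p=\tau-e_p$. For a line $l$ we have $\tau_l=\tau+s_l/\sqrt3$. Scaled to have $x_0=1$, its coordinates are $\frac14$ on $l$ and $(3-\sqrt3)/8<\frac16$ off $l$. So (3) holds, with equality only for $l$, and $\|\tau_l\|^2<\frac4{16}+\frac9{36}=\frac12$. Now use (4).

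Choose a hyperbolic ball $O$ centered at $z$ that meets only the mirrors through $z$. The rotations $R_j^u$, for $j\in I(z)$, commute and preserve $O\cap X$. For $x$ in the nonempty convex set $O\cap K^\circ$, the arc $R_j^ux$ therefore defines an element $h_j(z)\in G$ that is independent of $x$.

The function $h_j$ is locally constant on the set of simple $z$ with $j\in I(z)$. This set is star-shaped about $\tau_j$, and $h_j(\tau_j)=g_j$ by definition. Hence $h_j(z)=g_j$.

Finally, map the cube $[0,1]^{I(z)}$ to $X$ by $(u_j)\mapsto\bigl(\prod R_j^{u_j}\bigr)x$. The product of the $g_j$ is represented by an edge path joining opposite corners, and this path is homotopic to the diagonal. ∎

## 3. Proof of the Proposition

Write $s_k,R_k$ for $s_{y_k},R_{y_k}$.

### Step 1. The quadrangle

Since the cycle is induced, no three of the lines $y_2,y_4,y_8,y_{10}$ are concurrent. So there is a quadrangle $Q=\{q_1,q_2,q_3,q_4\}$ with
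$$y_2=q_1q_2,\quad y_4=q_3q_4,\quad y_8=q_1q_3,\quad y_{10}=q_2q_4 .$$
Each pair of opposite sides gives a *chain* of five nodes:

> fourth point, side, diagonal point, opposite side, fourth point.

Nodes in different chains are not adjacent. Again because the cycle is induced, two of the three chains are $y_1,\dots,y_5$ and $y_7,\dots,y_{11}$. We call these the first and second chains.

Every permutation of $Q$ extends to a collineation, which acts on $L$ by permuting the $e_p$. We need two of them.

* $\Psi=(q_2\,q_3)$ exchanges the first two chains, by $y_k\leftrightarrow y_{k+6}$.
* $\Phi=(q_1\,q_4)(q_2\,q_3)$ reverses each of the first two chains and fixes every node of the third. So it takes the line $y_6=y_5y_7$ to the line $y_1y_{11}=y_0$.

Let $n_1$ be the vector with coordinates $\frac13,\frac23,\frac13$ at $y_1,y_3,y_5$ and zero elsewhere. Define $n_2,n_3$ in the same way from the other chains. The vector $v=v_Q$ is orthogonal to the roots of all three chains, and
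$$s_2+s_4=2v+3n_1,\qquad s_1+2s_3+s_5=3\theta n_1.\tag{5}$$

### Step 2. A slice near the cusp $v$

Put $\varepsilon=\frac1{20}$. For $t,\lambda\in\mathbb C$, let
$$x(t,\lambda)=e_0+tn_1+\varepsilon(n_2+n_3)+\lambda v .$$
This vector has inner product $-1$ with $v$, and its norm is $-1+\frac23(|t|^2+2\varepsilon^2)-2\operatorname{Re}\lambda$. Let $U$ be the set of those $x(t,\lambda)$ whose norm is less than $-12$. It is convex. For $|t|\le1$, we have $x(t,6)\in U$ and
$$\|x(t,1)\|^2=\tfrac14\bigl(1+\tfrac23(|t|^2+2\varepsilon^2)\bigr)<\tfrac12.\tag{6}$$

**Claim 1.** *For $0\le t\le1$, the vector $x(t,6)$ lies in $K$. Its set $I$ is $\{y_1,y_3,y_5\}$ at $t=0$, is $\{y_2,y_4\}$ at $t=1$, and is empty in between.*

Let $\lambda\ge1$ be real. All coordinates of $x(t,\lambda)$ are positive, except those at $y_1,y_3,y_5$ when $t=0$. The inner product $\langle x(t,\lambda),s_l\rangle$ equals $t-1$ for $l=y_2,y_4$, and equals $\varepsilon-1$ for the other four sides. Any other line meets $Q$ at most once, so its inner product is at most
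$$-1-\tfrac\lambda2+\tfrac43(1+2\varepsilon)<0 .$$
The claim now follows from (4) and (6).

**Claim 2.** *If $x=x(t,\lambda)\in U$ lies on a mirror and $|t|\le1$, then $t=0$ or $t^3=1$.*

Let $r\perp x$ be a root, and put $m=\langle r,v\rangle\in\frac12\mathcal E$. The vector $r+mx$ is orthogonal to the null vector $v$, so its norm $3+|m|^2\langle x,x\rangle$ is nonnegative. Thus $|m|<\frac12$, and so $m=0$. Hence $r$ is also orthogonal to $x(t,0)$ and $x(t,1)$. By (6) and Lemma 1(b), $r$ is near.

We apply Lemma 1(a). If $r=s_p$, then a coordinate of $x(t,1)$ vanishes, so $t=0$. If $r=e_0+\sum_{p\in l}\eta_pe_p$, then $r\perp v$ forces $l$ to be a side of $Q$. Let $\eta,\eta'$ be the coefficients at its diagonal point and its fourth point. Then $r\perp x(t,0)$ says
$$t'(2\bar\eta+\bar\eta')=3,$$
where $t'=t$ if $l$ is in the first chain and $t'=\varepsilon$ otherwise. Since $|t'|\le1$, this forces $t=t'=\eta=\eta'$. So $t^3=1$.

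### Step 3. The hexagon

Take $b=x(\varepsilon,6)\in K^\circ$ as the basepoint. Put $A^u=R_1^uR_3^uR_5^u$ and $B^u=R_2^uR_4^u$. Using (5),
$$A^ux(t,\lambda)=x(\omega^ut,\lambda),\qquad B^ux(t,\lambda)=x(t,\lambda)+(\omega^u-1)(t-1)\bigl(n_1+\tfrac23v\bigr).$$
Being unitary, these maps preserve $U$. On the $t$-plane, $A^u$ and $B^u$ are the rotations through $2\pi u/3$ about $0$ and $1$ respectively. So $C_1=A^1B^1\in\Gamma$ acts by $t\mapsto\omega+\omega^2(t-1)$. This is a rotation of order 3 about $\zeta=1+\omega$.

Let $H$ be the closed regular hexagon with center $\zeta$ and consecutive vertices $1,0,\omega$. Put
$$Y=\{x(t,\lambda)\in U:\ t\in H,\ t\text{ is not a vertex of }H\}.$$
This set is convex and $C_1$-invariant. It also misses every mirror. Indeed, a power of $C_1$ moves any $t\in H$ into the rhombus with corners $1,0,\omega,\zeta$. That rhombus lies in the closed unit disc, so by Claim 2 a mirror can occur only over the vertices $1,0,\omega$.

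By Claim 1 and Lemma 2, the element $g_1g_3g_5$ is represented by the following path from $b$. Decrease $t$ almost to $0$, apply $A^u$ for $0\le u\le1$, and then run backwards along the $A^1$-image of the first segment. The element $g_2g_4$ is represented in the same way, by increasing $t$ almost to $1$ and using $B^u$.

So $g_1g_3g_5\,g_2g_4$ is represented by a path in $U$ from $b$ to $C_1b$ whose $t$-coordinate does the following:

* it runs along the edge $[1,0]$ of $H$ and rounds the corner $0$ on a small arc inside $H$;
* it runs along the edge $[0,\omega]$ and rounds the corner $\omega$ on a small arc inside $H$;
* it ends on the next edge.

This path lies in $Y$. Since $Y$ is $C_1$-invariant, the path representing the cube $\Delta_1$ lies in $Y$ too. Since $C_1^3$ fixes every $t$, we have $C_1^3b=b+\mu v$ for some $\mu\in\mathbb C$. By convexity of $Y$,
$$\Delta_1=(\sigma,C_1^3),\qquad\text{where $\sigma$ is the straight segment from $b$ to $b+\mu v$.}$$

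### Step 4. Symmetry

The maps $\Phi$ and $\Psi$ fix $\tau$, $b$ and $v$. Paired with the constant path, they give elements $\phi,\psi\in G$. Conjugation by $\psi$ sends $(\gamma,g)$ to $(\Psi\gamma,\Psi g\Psi^{-1})$. It therefore permutes the 26 meridians as $\Psi$ permutes the nodes. The same holds for $\phi$, so $\phi g_6\phi^{-1}=g_0$.

Put $C_2=\Psi C_1\Psi^{-1}$. Since $\Psi$ fixes $\sigma$ pointwise,
$$\Delta_2=\psi\Delta_1\psi^{-1}=(\sigma,C_2^3),\qquad C_2^3b=b+\mu v .$$
Hence $\Delta_2^{-1}\Delta_1$ is the constant path paired with $T=C_2^{-3}C_1^3$, and $T$ fixes the vector $b$. It remains to show that $T=\Phi$.

In the six-strand braid group, the word defining $\Delta_1$ is the standard half twist, which reverses the order of the five generators by conjugation [BS]. So by (F1), $C_1^3$ maps $s_k^\perp$ to $s_{6-k}^\perp$ for $1\le k\le5$. That is, $C_1^3s_k=\kappa_ks_{6-k}$ with $|\kappa_k|=1$.

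The $\kappa_k$ are all equal, because $\langle s_k,s_{k+1}\rangle=\langle s_{6-k},s_{5-k}\rangle\ne0$. They equal 1, because $C_1$ fixes
$$2v=s_2+s_4-(s_1+2s_3+s_5)/\theta .$$
Thus $C_1^3$ reverses the roots of the first chain and fixes those of the other two. Likewise, $C_2^3$ reverses the roots of the second chain and fixes the others.

So $T$ and $\Phi$ agree on $b$ and on the 15 roots of the chains. These vectors span $V$. Indeed, their span contains $v$ and all $e_p$ with $p\notin Q$, hence $e_0$, and hence all $e_q+e_{q'}$ with $q\neq q'$ in $Q$. Therefore $T=\Phi$ and $\Delta_2^{-1}\Delta_1=\phi$. ∎

## 4. Proof of the Theorem

By (F1) and (F2), $G/S$ is a quotient of the Coxeter group of $\mathcal D$. Take any induced 12-cycle, labelled as in the Proposition. There is a homomorphism $\mathfrak S_{12}\to G/S$ sending $(k\ \,k{+}1)$ to $g_k$ for $1\le k\le11$.

In $G/S$, the elements $\Delta_1$ and $\Delta_2$ are the images of the permutations reversing $1,\dots,6$ and $7,\dots,12$. Together these permutations conjugate $(6\ 7)$ to $(1\ 12)$. By the Proposition, $g_0$ is therefore the image of $(1\ 12)$. So the map from the cycle's Coxeter group $\mathbb Z^{11}\rtimes\mathfrak S_{12}$ to $G/S$ kills $\mathbb Z^{11}$.

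By (F3), $G/S$ is a quotient of the bimonster. Since $M$ is nonabelian and simple, $G/S$ is the bimonster, $\mathbb Z/2$ or trivial.

To exclude the trivial group, take $(\gamma,g)\in G$. Lift $g$ to $\tilde g\in\Gamma$, and lift $\gamma$ to a path of negative vectors from $\tau$ to $\tilde g\tau$. By (F4), $f^3$ maps this path to a loop in $\mathbb C^*$.

Two choices of lifts differ by a path of scalars from 1 to a sixth root of unity. Since $f^3$ has degree $-12$, the winding numbers of the two loops differ by an even integer. So the winding number modulo 2 defines a homomorphism $G\to\mathbb Z/2$. It is onto, because a small circle in $X$ around one mirror has winding number 3. It kills all squares, and hence kills $S$. Thus $G/S$ is nontrivial. ∎

## References

[A00] D. Allcock, *The Leech lattice and complex hyperbolic reflections*, Invent. Math. 140 (2000), 283–301.

[A09] D. Allcock, *A monstrous proposal*, in *Groups and Symmetries*, CRM Proc. Lecture Notes 47 (2009); arXiv:math/0606043.

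[AB18] D. Allcock and T. Basak, *Generators for a complex hyperbolic braid group*, Geom. Topol. 22 (2018); arXiv:1702.05707.

[AB25] D. Allcock and T. Basak, *The Deligne–Mostow 9-ball, and the monster*, Geom. Topol. 29 (2025), 791–828. Numbering follows arXiv:2309.00148.

[B16] T. Basak, *The complex Lorentzian Leech lattice and the bimonster (II)*, Trans. Amer. Math. Soc. 368 (2016), 4171–4195.

[B26] T. Basak, *Fundamental racks of braid spaces of complex reflection groups*, arXiv:2607.01826.

[BS] E. Brieskorn and K. Saito, *Artin-Gruppen und Coxeter-Gruppen*, Invent. Math. 17 (1972), 245–271.

[CS] J. H. Conway and C. S. Simons, *26 implies the Bimonster*, J. Algebra 235 (2001), 805–814.

[H] G. Heckman, *The Allcock ball quotient*, arXiv:1307.1339.

[HR] G. Heckman and S. Rieken, *Two Lorentzian lattices*, arXiv:1412.2922.

[LM] E. Looijenga and G. Mondello, *The fine structure of Kontsevich–Zorich strata for genus 3*, arXiv:1208.4279.
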